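\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vr}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Almost commuting many-body interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the locality up to which almost commuting qubit Hamiltonians can be rounded, term by term, to commuting ones. If the terms act on at most three qubits and commute up to $\vr$, then they can be made to commute by moving each of them by at most $C\vr^\alpha$, without enlarging its support. Here $C$ and $\alpha>0$ are absolute constants. Rounding fails for terms acting on four qubits, and for terms acting on three sites of dimension four.
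\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a finite set of sites, each carrying a copy of $\CC^d$. A \emph{$k$-local Hamiltonian} is a sum $H=h_1+\dots+h_m$ of Hermitian contractions, where each $h_i$ comes with a set of at most $k$ sites, its \emph{support}, outside of which it acts as the identity. Supports may repeat, and the \emph{degree} (the largest number of terms at one site) is not restricted. We call $H$ \emph{$\vr$-commuting} if $\|[h_i,h_j]\|\le\vr$ for all $i,j$. A \emph{$\delta$-rounding} of $H$ is a family of pairwise commuting Hermitian operators $\hat h_i$, with the same supports, such that
$$
\|h_i-\hat h_i\|\le\delta\qquad(1\le i\le m).
$$
The rounding problem asks whether $\delta$ can be made to tend to $0$ with $\vr$, uniformly in the size of the system.

The question goes back to work of I. Arad \cite{Ar} on the quantum PCP conjecture. The commuting local Hamiltonian problem is in $\mathsf{NP}$ for $k=2$, by S. Bravyi and M. Vyalyi \cite{BV}, and for three-qubit terms, by D. Aharonov and L. Eldar \cite{AE}. Rounding carries such results beyond the commuting case. Arad obtained it by compactness for $2$-local projections, with fixed $d$ and fixed degree. Recently I. Faisal, A. Natarajan and A. Poremba \cite{FNP} asked whether general almost commuting Hamiltonians can be rounded. They settled the case $k=d=2$, in any degree, with an efficient algorithm and $\delta=O(\vr^{1/3})$.

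Both results use the fact that two different edges share at most one site. We know of no earlier answer for $k\ge3$. In particular, the classical obstructions for almost commuting matrices \cite{Vo,Da} require matrices of unbounded size, whereas here each term has bounded size. We show that for qubits the answer is positive exactly when $k\le3$.

Section \ref{s:basic} introduces block systems, and rounds those which are concentrated around a bounded set of sites. Section \ref{s:chains} describes long chains of exactly commuting three-qubit terms. In Section \ref{s:stability} we prove that every $\vr$-commuting $3$-local qubit Hamiltonian has a $C\vr^\alpha$-rounding (Theorem \ref{t:main}). The proof borrows the reduction to one-site operators from \cite{BV}, the separate treatment of weak and strong terms from \cite{FNP}, and from \cite{AE} the idea that three-qubit systems become one-dimensional once their classical qubits are removed.

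Section \ref{s:counter} contains the negative results. For every $\vr>0$ there are $\vr$-commuting Hamiltonians with no $c$-rounding, where $c>0$ is absolute, when $(k,d)=(4,2)$ (Theorem \ref{t:counter}) and when $(k,d)=(3,4)$ (Proposition \ref{p:four}). For six-qubit terms we can even force $\|H-\sum_i\hat h_i\|\ge cm$.

All norms are operator norms. The letters $C,c,\alpha$ denote positive constants which may change from line to line. They are absolute, except in statements with a parameter $R$, on which they may depend. The word ``bounded'' is used in the same way. We always assume, as we may, that $\vr$ is small.

\section{Basic properties of almost commuting systems}\label{s:basic}

In Sections \ref{s:basic}--\ref{s:stability} all sites are qubits. The estimates below concern Hermitian operators of bounded norm on boundedly many qubits. We write $S_a$ for the support of $a$.

Given a set of sites $W$, expand $a=\sum_\pi a_\pi\otimes\pi$ over the Pauli strings $\pi$ on $S_a\setminus W$. The operators $a_\pi$ are the \emph{slices} of $a$ on $W$, and $\|a_\pi\|\le\|a\|$. If $S_a\cap S_b\subset W$, then $[a_\pi,b_\rho]$ is a coefficient in the expansion of $[a,b]$, so
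\begin{equation}\label{e:slice}
\|[a_\pi,b_\rho]\|\le\|[a,b]\|.
\end{equation}

An \emph{axis} at a site $v$ is a traceless Hermitian unitary on that qubit. Identifying traceless Hermitian $2\times2$ matrices with vectors of $\RR^3$, we have $\|[x,y]\|=2\|x\|\|y\|\sin\theta$, where $\theta\in[0,\pi/2]$ is the angle between the lines spanned by $x$ and $y$.

The \emph{strength} $s_v(a)$ is the largest norm of the traceless part of a slice of $a$ on $\{v\}$. Normalizing such a largest part gives a \emph{leading axis} of $a$ at $v$. To \emph{delete} $v$ from $a$ is to take the normalized partial trace over $v$; this moves $a$ by at most $Cs_v(a)$. To \emph{pinch} $a$ by an axis $z$ is to replace it by $(a+zaz)/2$; this moves $a$ by $\|[a,z]\|/2$.

Suppose $S_a\cap S_b=\{v\}$, $\|[a,b]\|\le\vr$ and $s_v(b)\ge t$. By \eqref{e:slice}, a leading axis $z$ of $b$ at $v$ satisfies
\begin{equation}\label{e:lock}
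\|[a,z]\|\le C\vr/t.
\end{equation}
If also $s_v(a)\ge t$, then the leading axes of $a$ and $b$ make an angle of at most $C\vr/t^2$.

By a \emph{cluster} of a graph we mean a connected component with at least two vertices.

\begin{lemma}\label{l:cluster}
Let $0<t\le1$, and let $\Gamma$ be a graph whose vertices are operators of strength at least $t$ at $v$. Suppose that adjacent vertices commute up to $\vr$ and have supports meeting only in $v$, and that $\Gamma$ has no induced matching with $R$ edges. Then $\Gamma$ has fewer than $R$ clusters. Each cluster $\kappa$ has an axis $z_\kappa$ such that, for $a\in\kappa$, both $\|[a,z_\kappa]\|$ and the angle between $z_\kappa$ and a leading axis of $a$ are at most $C\vr/t^2$.
\end{lemma}

\begin{proof}
One edge from each cluster gives an induced matching. So does every third edge of a geodesic, hence clusters have diameter less than $3R$. Let $z_\kappa$ be a leading axis of any member of $\kappa$, and apply the preceding estimates along paths.
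\end{proof}

To bound induced matchings we use the inequality of Bollob\'as \cite{Bo}: if $A_i,B_i$ ($1\le i\le r$) are sets of size at most $\ell$, and $A_i\cap B_j=\emptyset$ exactly when $i=j$, then $r\le\binom{2\ell}{\ell}$.

Qubits which act only as classical controls will be replaced by Boolean variables. A \emph{literal} is a variable $x$ or its negation $\bar x$.

\begin{definition}
A \emph{block} is a Hermitian contraction $a$, together with a support $S_a$ and a set $\sigma_a$ of literals containing no opposite pair. Two blocks \emph{conflict} if they carry opposite literals, and are \emph{compatible} otherwise. A finite system of blocks is \emph{$\vr$-commuting} if $\|[a,b]\|\le\vr$ for compatible $a,b$. A \emph{$\delta$-rounding} consists of Hermitian operators $\hat a$ supported in $S_a$, such that $\|a-\hat a\|\le\delta$ and $[\hat a,\hat b]=0$ for compatible $a,b$.
\end{definition}

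When a block is an axis, we replace its rounding by the normalized traceless part. This is again an axis, and no commutation relation is affected. A set $W$ is a \emph{core} of a block system if $|S_a\setminus W|\le1$ for every block $a$.

\begin{proposition}\label{p:core}
Suppose an $\vr$-commuting block system has a core $W$ with $|W|\le R$, and each block carries at most $R$ literals. Then the system has a $C\vr^\alpha$-rounding.

Suppose, in addition, that at most two pairs of blocks are given, each consisting of axes $z,z'$ at one site of $W$ with $|\tr(zz')|\le\vr$. Then we can require $\tr(\hat z\hat z')=0$ for these pairs.
\end{proposition}

The number of blocks and the number of sites are unrestricted. Two lemmas reduce the matter to a problem of bounded size.

\begin{lemma}\label{l:loj}
Let $K_1,\dots,K_R$ be finite sets of Hermitian contractions on $R$ qubits, the members of $K_i$ being supported in $S_i$. Suppose that, for certain pairs $(i,j)$, we have $\|[x,y]\|\le\vr$ for all $x\in K_i$, $y\in K_j$. Then the members of each $K_i$ can be moved by at most $C\vr^\alpha$, staying Hermitian and supported in $S_i$, so that all these commutators vanish. The same holds if some of the conditions concern the inner product of the traceless parts instead of the commutator.
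\end{lemma}

\begin{proof}
In each $K_i$ choose a basis of its real span having maximal volume. By Cramer's rule, every member of $K_i$ has coordinates of modulus at most $1$. The conditions on the basis elements form one of boundedly many polynomial systems $f=0$, each having the zero solution. By the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}, on a fixed ball the distance to $f^{-1}(0)$ is at most $C|f|^\alpha$. Move the bases to a nearest solution, and extend linearly.
\end{proof}

\begin{lemma}\label{l:labels}
Let $\lambda\mapsto\bar\lambda$ be an involution on a set of labels. Consider a finite family of Hermitian $R\times R$ matrices $x$, each with a set $\Lambda_x$ of at most $R$ labels. Suppose $\|[x,y]\|\le\vr$ whenever $\Lambda_x\cap\bar\Lambda_y=\emptyset$. Then there is a set $F$ of at most $C$ labels such that $\|[x,y]\|\le R^2\vr$ whenever $\Lambda_x\cap\bar\Lambda_y\cap F=\emptyset$.
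\end{lemma}

\begin{proof}
As long as possible, choose pairs $(x_i,y_i)$ with $\|[x_i,y_i]\|>R^2\vr$ such that, for $A_i=\Lambda_{x_i}$ and $B_i=\bar\Lambda_{y_i}$, the set $A_i\cap B_i$ misses $\bigcup_{j<i}(A_j\cup B_j)$. It suffices to show that this stops after boundedly many steps, for then $F=\bigcup_j(A_j\cup B_j)$ will do.

If the sequence is long enough, the sunflower lemma \cite{ER} and the pigeonhole principle give $R^2+1$ indices with the following properties: any two of the sets $A_i\cup B_i$ meet in the same set $K$, and $A_i\cap K$ and $B_i\cap K$ do not depend on $i$. Let $l$ be the last of these indices. For $i\ne j$ among them,
$$
A_i\cap B_j=A_l\cap B_l\cap K=\emptyset.
$$
By linear dependence, one of the $x_j$ is a combination of the other $R^2$, with coefficients of modulus at most $1$. Thus $\|[x_j,y_j]\|\le R^2\vr$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:core}]
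Give each slice of a block $a$ on $W$ the labels $\sigma_a\cup(S_a\setminus W)$, where the involution negates literals and fixes sites. By \eqref{e:slice}, Lemma \ref{l:labels} applies and produces a set $F$. Let $W'$ be the union of $W$ and the sites in $F$. Apply the lemma again to the blocks supported in $W'$, with labels $\sigma_a$. Add the resulting literals to $F$, and close $F$ under negation.

The \emph{type} of $a$ is the pair $(S_a\cap W',\sigma_a\cap F)$; the distinguished axes are given types of their own. There are boundedly many types. Let $K_\theta$ consist of the slices on $W'$ of the blocks of type $\theta$. If the types $\theta,\theta'$ (possibly equal) contain no opposite literals, then $K_\theta$ and $K_{\theta'}$ commute elementwise up to $C\vr$. This follows from the second application of Lemma \ref{l:labels} when both blocks are supported in $W'$, and from the first one otherwise.

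Move the slices by Lemma \ref{l:loj}, imposing also the required orthogonality, and reassemble the blocks. Let $\mathcal Z_\theta$ be the unital algebra generated by the new $K_\theta$. It is abelian, and the algebras belonging to compatible blocks commute. The new system is $\eta$-commuting with $\eta=C\vr^\alpha$, and compatible blocks commute exactly unless they share a site $w\notin W'$.

Fix such a $w$. Write each block containing $w$ as $a=\sum_p p\otimes a_p$, where $p$ runs over the minimal projections of its algebra $\mathcal Z_\theta$ and $a_p$ acts on $w$. For compatible $a,b$,
$$
[a,b]=\sum_{p,q}pq\otimes[a_p,b_q].
$$
Set $t=\eta^{1/3}$. Form a graph on the pairs $(a,p)$ with $s_w(a_p)\ge t$, joining distinct pairs $(a,p)$ and $(b,q)$ when $a,b$ are compatible and $pq\neq0$. Its induced matchings have bounded size. Indeed, there are boundedly many choices of $(p,q)$, and for each of them Bollob\'as' inequality applies to the sets $\sigma_a,\bar\sigma_b$.

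Now use Lemma \ref{l:cluster}. Pinch $a_p$ by $z_\kappa$ if it lies in a cluster $\kappa$, and replace it by its scalar part if $s_w(a_p)<t$. This costs $Ct$, and makes the displayed commutators vanish. Each block stays in its algebra $\mathcal Z_\theta\otimes M_2$, so the other relations are preserved.
\end{proof}

\section{Chains of triangles}\label{s:chains}

This section deals with exact commutation, and here the support of an operator is the set of sites on which it really acts. Let $\mathcal F$ be a finite family of Hermitian operators with supports of size at most three. Its three-element supports are called \emph{triangles}. We assume:
\begin{enumerate}
\item[(F1)] a member supported on a triangle commutes with every member;
\item[(F2)] no axis, at any site, commutes with every member.
\end{enumerate}
In any family of three-element sets, two sets are \emph{adjacent} if they share exactly two sites. Distances refer to this graph, and a \emph{chain} is an induced path in it.

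\begin{proposition}\label{p:chain}
There is an absolute constant $L$ with the following property. For every chain of $L$ triangles of $\mathcal F$ there are two sites $u,v$ of one of them, axes $Z_u,Z_v$, and a unitary $G$ which is a function of $Z_u,Z_v$, such that for $f\in\mathcal F$:
\begin{enumerate}
\item if $f$ acts on $u$ or $v$, then its support is a triangle of the chain;
\item if $f$ acts on at most one of $u,v$, then it commutes with $Z_u$ and $Z_v$;
\item if $f$ acts on both, then $GfG^*$ acts trivially on one of them.
\end{enumerate}
\end{proposition}

We first record a counting fact, which will be used twice.

\begin{lemma}\label{l:ball}
Let $\mathcal T$ be a family of three-element sets. Suppose that for every site $v$ there is a set $N(v)$ of at most four other sites, which meets every member of $\mathcal T$ containing $v$. Then for every ball of radius $r$ in $\mathcal T$ there is a set of at most $3\cdot5^r$ sites containing at least two sites of each member of the ball.
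\end{lemma}

\begin{proof}
Let $W_0$ be the center, and $W_{j+1}=W_j\cup\bigcup_{v\in W_j}N(v)$. If a member has two sites in $W_j$, then each of its neighbors has a site in $W_j$, hence two sites in $W_{j+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:chain}]
\emph{Step 1.} Suppose two triangles $T,T'$ meet only in $v$. By \eqref{e:slice}, the traceless parts of the slices on $v$ of the corresponding members lie on one line, spanned by an axis $Z$. By (F2), some member fails to commute with $Z$; call any such member a \emph{flip} of $v$. By (F1) and \eqref{e:slice}, the support of a flip meets both $T\setminus\{v\}$ and $T'\setminus\{v\}$. It is therefore a triangle adjacent to both. In particular, intersecting triangles are at distance at most $2$.

\emph{Step 2.} Call a triangle $T_0$ \emph{central} if it is the midpoint of a geodesic $T_{-6},\dots,T_6$. For $|i|\le5$, the triangles $T_{i-1}$ and $T_{i+1}$ meet in a single site $v_i$, which lies in $T_i$. By Step 1 these sites are distinct, so $T_i=\{v_{i-1},v_i,v_{i+1}\}$ for $|i|\le4$. Let $Z_i$ be the axis at $v_i$ given by Step 1.

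For $|i|\le3$, every flip of $v_i$ has support $T_i$. Indeed, if its support contained $v_{i-2}\in T_{i-3}$, then $T_{i-3}$ and $T_{i+1}$ would be at distance at most $3$. The site $v_{i+2}$ is excluded in the same way. Fix a flip $F_i$ of $v_i$.

Let $-2\le i\le1$, and let $f,g$ be members with supports $T_i,T_{i+1}$. Then $f$ commutes with $Z_{i-1},Z_{i+1}$, and $g$ commutes with $Z_i,Z_{i+2}$. In the eigenbases of these axes put
$$
x_{ac}=\langle a1c|f|a0c\rangle,\qquad y_{bd}=\langle b1d|g|b0d\rangle .
$$
The entries of $fg=gf$ which change both middle bits give
$$
x_{a0}\,y_{1d}=x_{a1}\,y_{0d},\qquad \overline{x_{a0}}\,y_{0d}=\overline{x_{a1}}\,y_{1d}.
$$
For $F_i$ and $F_{i+1}$ some of these numbers are non-zero. So the first equation shows that all the vectors $(x_{a0},x_{a1})$ and $(y_{0d},y_{1d})$, for all such $f,g$, are multiples of one vector. The second shows that its two entries have equal modulus. Thus there is a unimodular $\omega_i$ with
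\begin{equation}\label{e:phase}
x_{a1}=\omega_i x_{a0},\qquad y_{1d}=\omega_i y_{0d}.
\end{equation}

Let $i\in\{0,1\}$. Using \eqref{e:phase} on both sides of $v_i$, we see that all four numbers $\langle a1c|F_i|a0c\rangle$ are non-zero. Consequently:
\begin{enumerate}
\item[$(*)$] an operator commuting with $Z_{i-1},Z_i,Z_{i+1}$ and $F_i$ acts trivially on $v_i$.
\end{enumerate}
Hence every member acting on $v_0$ or $v_1$ has support $T_{-1}$, $T_0$, $T_1$ or $T_2$. In particular, $T_0$ and $T_1$ have exactly two neighbors each.

Take $u=v_0$, $v=v_1$ and $G=\operatorname{diag}(1,1,1,\overline{\omega_0})$. Then (2) holds. Let $f$ have support $T_0$. Its diagonal part $(f+Z_0fZ_0)/2$ commutes with $F_1$, so it is trivial on $v_1$ by $(*)$. By \eqref{e:phase}, the off-diagonal entries of $GfG^*$ do not depend on the bit at $v_1$ either. Thus $GfG^*$ is trivial on $v_1$. Symmetrically, $GgG^*$ is trivial on $v_0$ when $g$ has support $T_1$. This is (3).

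Let $B$ be the given chain without its first two and last two triangles. If $T_0\in B$, then the chain contains $T_{-1},T_0,T_1,T_2$, and (1) holds. It remains to find a central triangle in $B$.

\emph{Step 3.} By (F2), at each site $v$ there are two members (possibly equal) whose slices on $v$ have non-parallel traceless parts. No triangle meets both of their supports only in $v$. Hence Lemma \ref{l:ball} applies. A pair of sites lies in at most two triangles of a chain, so a ball of radius $30$ contains boundedly many triangles of $B$. For large $L$ there is therefore a geodesic $U_0,\dots,U_{30}$ with both ends in $B$.

Suppose that $B$ contains no central triangle. The triangles $U_6,\dots,U_{24}$ are central. Let $q$ be the first index after $24$ for which $U_q$ is not central. Walk from $U_q$ to $U_{30}$, and then along $B$ to $U_0$. This walk avoids $U_6,\dots,U_{q-1}$, and it visits a triangle $U$ at distance $6$ from $U_q$.

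Central triangles have two neighbors, so every path from $U_{q-6}$ to $U$ passes through $U_q$ or $U_5$. In the latter case its length is at least $q-11\ge14$. Hence $U_{q-6}$ and $U$ are at distance $12$, and $U_q$ is central. This is a contradiction.
\end{proof}

\section{Stability of three-qubit interactions}\label{s:stability}

\begin{theorem}\label{t:main}
There are absolute constants $C,\alpha>0$ such that every $\vr$-commuting $3$-local qubit Hamiltonian has a $C\vr^\alpha$-rounding.
\end{theorem}

We will convert the Hamiltonian into a block system whose parts can be rounded separately. On the blocks with at least two sites, consider the equivalence relation generated by sharing two sites. Its classes are called \emph{pieces}; every other block is a piece by itself. Blocks from different pieces share at most one site.

\begin{proposition}\label{p:glue}
Suppose an $\eta$-commuting block system satisfies:
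\begin{enumerate}
\item[(B1)] $|S_a|+|\sigma_a|\le3$ for every block $a$.
\item[(B2)] Every piece has a core with at most $R$ sites.
\item[(B3)] If $T$ is the support of a three-site block and $v\in T$, then there is an axis $z$ at $v$ with the following property: $\|[b,z]\|\le\eta$ for each two-site block $b$ with $S_b\cap T=\{v\}$ which conflicts with some two-site block.
\end{enumerate}
Then the system has a $C\eta^\alpha$-rounding.
\end{proposition}

\begin{proof}
Let $t=\eta^{1/10}$, and call a block $a$ \emph{strong} at $v$ if $s_v(a)\ge t$. Let $\Gamma_v$ be the graph on the blocks strong at $v$, two of them being adjacent if they are compatible and lie in different pieces. Apply Bollob\'as' inequality to the sets $\sigma_a,\bar\sigma_b$, each enlarged by the name of its piece. It shows that induced matchings of $\Gamma_v$ have bounded size. So Lemma \ref{l:cluster} provides axes $z_\kappa$ for the boundedly many clusters at $v$, with error $Ct^8$.

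We look for nearby operators $\hat a$, acting only on the sites at which $a$ is strong, and for axes $\hat z_\kappa$, such that
\begin{enumerate}
\item[(i)] $[\hat a,\hat b]=0$ for compatible $a,b$ in the same piece;
\item[(ii)] $[\hat a,\hat z_\kappa]=0$ for $a\in\kappa$.
\end{enumerate}
This suffices. Indeed, if compatible blocks from different pieces are both strong at their only common site, then they lie in one cluster, and so their roundings commute by (ii).

\emph{Step 1: the pieces at one site.} Call a piece \emph{flexible} at $v$ if it meets at most one cluster of $\Gamma_v$, or if there is a variable $x$ such that each of its blocks in $\Gamma_v$ has the literal set $\{x\}$ or $\{\bar x\}$. Otherwise call it \emph{stiff} at $v$. The blocks of a stiff piece have at least two sites, hence at most one literal.

Suppose that two pieces $X,X'$ are stiff at $v$, and consider only their blocks in $\Gamma_v$. Choose $a,b\in X$ in different clusters. No block of $X'$ is adjacent to both, so each block of $X'$ conflicts with one of them. The same holds with the pieces interchanged. Therefore $a,b$ carry literals $x,y$, and $x\ne y$ because they have different neighbors. It follows that the literals of $X'$ are exactly $\bar x,\bar y$, and those of $X$ are exactly $x,y$. Stiffness gives $y\neq\bar x$. A third stiff piece would have its literals in $\{x,y\}\cap\{\bar x,\bar y\}=\emptyset$, so there is none.

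Thus $X$ and $X'$ meet the same two clusters. One contains the blocks with literals $x,\bar y$, and the other those with literals $y,\bar x$. Let $\theta$ be the angle between their axes. If $\sin\theta\le t$, we merge these two clusters and keep one of the axes. The error in Lemma \ref{l:cluster} becomes $Ct$, and all pieces become flexible at $v$. Otherwise we call $v$ a \emph{junction} of $X$ and $X'$. A junction is \emph{right} if $\cos\theta\le t$, and \emph{oblique} if $\cos\theta>t$.

Each piece at a junction has only two sites. For if $X$ had a three-site block, it would have one containing $v$. By (B3), the leading axes of the blocks of $X'$ in $\Gamma_v$ would all be within $C\eta/t$ of one axis. This would give $\theta\le Ct^8$.

\emph{Step 2: a piece has at most one oblique junction.} Suppose both sites $u,v$ of $X$ are oblique junctions of $X$. Let $z,z'$ be the two axes at $v$ and $w,w'$ those at $u$, with angles $\theta$ and $\phi$. Choose their signs so that $\tr(zz'),\tr(ww')\ge0$. Take $P,Q\in X$ in the clusters of $z,z'$. They are compatible and carry different literals.

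The other stiff piece at $u$ has two blocks, one in each cluster, carrying different literals. The conflicts between these two blocks and $P,Q$ form a partial matching, so we can pair them with $P,Q$ compatibly. By \eqref{e:lock}, after relabeling, $\|[P,w]\|$ and $\|[Q,w']\|$ are at most $Ct^8$. Pinching, we may assume in this step that $\|[P,Q]\|\le Ct^8$ and
$$
P=P_0+z\otimes P_1,\quad Q=Q_0+z'\otimes Q_1,\qquad P_1=p_0+p_1w,\quad Q_1=q_0+q_1w'.
$$
Here $P_0,Q_0$ act on $u$, and $\|P_1\|,\|Q_1\|\ge t/2$.

The coefficient in $[P,Q]$ of the axis at $v$ orthogonal to $z,z'$ is $\pm i\sin\theta\,(P_1Q_1+Q_1P_1)$. Hence
$$
\|(p_0q_0+p_1q_1\cos\phi)+p_1q_0\,w+p_0q_1\,w'\|\le Ct^7 .
$$
As $\sin\phi>t$, we get $|p_1q_0|,|p_0q_1|\le Ct^6$. The product of these two numbers is $|p_0q_0|\,|p_1q_1|$, so one of $|p_0q_0|,|p_1q_1|$ is at most $Ct^6$. As $\cos\phi>t$, the scalar term shows that both are at most $Ct^5$. Thus $t^2/4\le\|P_1\|\|Q_1\|\le Ct^5$, which is false for small $\eta$.

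\emph{Step 3: rounding the pieces.} Join the two pieces at each oblique junction into one \emph{unit}; every other piece is a unit by itself. By Step 2 and (B2), each unit has a bounded core. A unit with a junction has at most three sites, and we take all of them as its core.

Delete from each block the sites at which it is not strong. Fix a unit. For every cluster $\kappa$ meeting it, at a site $v$ say, add the block $z_\kappa$ with a new literal $\lambda_\kappa$. Give the literal $\bar\lambda_\kappa$ to all other blocks of the unit acting on $v$ which are not in $\kappa$, including the other added axes. The resulting system is $Ct$-commuting, and each block has boundedly many literals.

Round this system by Proposition \ref{p:core}, making the two axes at each right junction of the unit orthogonal. The error is $C\eta^\alpha$. Now (i) holds, and (ii) holds with axes which depend on the unit.

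\emph{Step 4: matching the axes.} Fix a site $v$. If some piece is stiff at $v$, choose one, and let its unit supply $\hat z_\kappa$ for the clusters which that piece meets. For the remaining clusters put $\hat z_\kappa=z_\kappa$. We adjust the other pieces by conjugating their blocks by unitaries at $v$ within $C\eta^\alpha$ of the identity.

At an oblique junction, the second stiff piece already uses the chosen axes. At a right junction, one unitary carries its orthogonal pair of axes to the chosen pair. One unitary also suffices for a piece meeting a single cluster. In the remaining flexible case, the blocks with literal $x$ have the same neighbors in $\Gamma_v$, and so do those with literal $\bar x$. We use one unitary for each of these two groups. This preserves (i), since the groups conflict.

Adjustments at different sites do not interfere, and each block undergoes at most three of them.
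\end{proof}

Now let $H$ be as in Theorem \ref{t:main}. Put $\tau=\vr^\beta$, where $0<\beta\le1/4$ is an absolute constant fixed in the next lemma. Call a site $v$ \emph{classical} if there is an axis $Z_v$ with $\|[h,Z_v]\|\le\tau$ for every term $h$, and \emph{quantum} otherwise. Let $\Delta$ be the family of triples of quantum sites which support a term of strength at least $\tau$ at each of the three sites.

The family $\Delta$ satisfies the hypothesis of Lemma \ref{l:ball}. Indeed, at a quantum site $v$ there are a term $h$ with $s_v(h)\ge c\tau$ and leading axis $z$, and a term $g$ with $\|[g,z]\|>\tau$. If a triple of $\Delta$ met $S_h\cup S_g$ only in $v$, then \eqref{e:lock} would give $\|[g,z]\|\le C\vr/\tau^2<\tau$. So we can take $N(v)=(S_h\cup S_g)\setminus\{v\}$.

A pair $e=\{u,v\}$ contained in a triple of $\Delta$ is a \emph{seam} if there are axes $Z_u,Z_v$, and a unitary function $G_e$ of them, such that for every term $h$:
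\begin{itemize}
\item if $e\not\subset S_h$, then $\|[h,Z_u]\|\le\tau$ and $\|[h,Z_v]\|\le\tau$;
\item if $e\subset S_h$, then $G_ehG_e^*$ has strength at most $\tau$ at $u$ or at $v$.
\end{itemize}

\begin{lemma}\label{l:seam}
If $\beta$ is small enough, then for every chain of $L$ triples in $\Delta$ there is a seam $e$ such that all triples of $\Delta$ meeting $e$ belong to the chain.
\end{lemma}

\begin{proof}
Let $W$ be the union of the chain. For $S\subset W$, let $K_S$ consist of the slices on $W$ of the terms $h$ with $S_h\cap W=S$. If $|S|=3$, the members of $K_S$ are themselves terms, and by \eqref{e:slice} they commute up to $\vr$ with all the slices. Lemma \ref{l:loj} makes these relations exact at a cost $C\vr^{\alpha_0}$, with $\alpha_0$ absolute. Take $\beta\le\alpha_0/2$, so that this cost is $o(\tau)$.

The resulting family $\mathcal F$ satisfies (F1). It satisfies (F2) because the sites of $W$ are quantum. The triples of the chain are triangles of $\mathcal F$, by the definition of $\Delta$. Let $e=\{u,v\}$, the axes and $G_e$ be given by Proposition \ref{p:chain}.

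If $S_h$ is not a three-element subset of $W$, then the moved slices of $h$ act on neither $u$ nor $v$, by part (1). Otherwise $h$ is within $o(\tau)$ of a member of $\mathcal F$ supported in $S_h$, to which (1)--(3) apply. In both cases $h$ satisfies the conditions defining a seam. Finally, a term of strength at least $\tau$ at $u$ or $v$ has a moved slice acting there. By (1), its support belongs to the chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Select a maximal family of pairwise disjoint seams. Every chain of $L$ triples in $\Delta$ has a member containing a selected seam. Indeed, the seam $e$ of Lemma \ref{l:seam} meets a selected seam $e'$, and a triple of $\Delta$ containing $e'$ must belong to the chain.

We build a block system by three operations.
\begin{enumerate}
\item For each selected seam $e=\{u,v\}$ take a new variable $x_e$. Replace every term $h$ with $e\subset S_h$ by $G_ehG_e^*$, delete a site of $e$ at which this has strength at most $\tau$, and attach the literal $x_e$. Add two auxiliary blocks $Z_u,Z_v$ with the literal $\bar x_e$.
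\item If a remaining term is supported on a triple of quantum sites not in $\Delta$, delete a site at which its strength is less than $\tau$.
\item Pinch all terms by the axes of the classical sites, and regard these sites as Boolean variables. Each term now has the form $\sum_a\Pi_a\otimes a$, where $\Pi_a$ projects onto an assignment of its classical sites. Make each $a$ a block, carrying the literals of this assignment and the literal $x_e$ of the term, if there is one.
\end{enumerate}
Let $G$ be the product of the $G_e$ over the selected seams. For each term $h$, the operator $\sum_a\Pi_a\otimes a$ is within $C\tau$ of $GhG^*$. Together with the definition of a seam, this shows that the block system is $\eta$-commuting with $\eta=C\tau$. It clearly satisfies (B1).

The three-element supports in a piece form a connected subgraph of $\Delta$, and none of them contains a selected seam. A shortest path in this subgraph is a chain, so it has fewer than $L$ members. If the piece has three-site blocks, then each of its two-site blocks is contained in one of them. Lemma \ref{l:ball} therefore gives (B2).

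The literal $\bar x_e$ occurs only on one-site blocks. So a block $b$ as in (B3) carries a classical literal. It is thus a diagonal entry of an original term, whose support consists of $S_b$ and a classical site. This support meets $T\in\Delta$ only in $v$, and (B3) follows from \eqref{e:lock}, since $C\vr/\tau\le\tau$.

Round the system by Proposition \ref{p:glue}. Let $\hat G_e$ be the same function of the rounded axes $\hat Z_u,\hat Z_v$ as $G_e$ is of $Z_u,Z_v$. Put $\hat G=\prod_e\hat G_e$ and
$$
\hat h=\hat G^*\Big(\sum_a\Pi_a\otimes\hat a\Big)\hat G .
$$
Blocks coming from terms can conflict only on classical literals, and then their projections $\Pi_a$ are orthogonal. Hence the operators $\hat h$ commute. If $e\not\subset S_h$, the blocks of $h$ are compatible with the auxiliary blocks of $e$, so $\hat G_e$ cancels from the formula. Thus $\hat h$ is supported in $S_h$, at most one factor $\hat G_e$ remains, and $\|h-\hat h\|\le C\vr^\alpha$.
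\end{proof}

\begin{remark}
The argument of \cite{AE} gives every commuting $3$-local qubit Hamiltonian a ground state prepared by a circuit of bounded depth. By Theorem \ref{t:main}, an $\vr$-commuting one has such a state with energy within $2Cm\vr^\alpha$ of its ground energy. The circuit is a classical witness for that energy.
\end{remark}

\section{Counterexamples}\label{s:counter}

\subsection{Qubits}

\begin{theorem}\label{t:counter}
There is $c>0$ such that, for every $\vr>0$, there are $\vr$-commuting qubit Hamiltonians of the following kinds.
\begin{enumerate}
\item A $4$-local one with no $c$-rounding.
\item A $5$-local one such that every commuting Hermitian family $(\hat h_i)$ with the same supports has $\|h_i-\hat h_i\|>c$ for at least $cm$ indices $i$.
\item A $6$-local one such that every commuting Hermitian family $(\hat h_i)$ with the same supports has $\|H-\sum_i\hat h_i\|\ge cm$.
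\end{enumerate}
\end{theorem}

The examples are built as block systems, whose definition makes sense for any $d$. To obtain a Hamiltonian, introduce a new site for each variable $x$. On it take a fixed Hermitian contraction $D_x$ with simple spectrum, and let two of its eigenvectors represent $x$ and $\bar x$. The terms are the $D_x$ and the operators $\Pi_a\otimes a$, where $\Pi_a$ projects onto the product of the vectors representing $\sigma_a$. If the blocks are $\vr$-commuting and $|S_a|+|\sigma_a|\le k$, this Hamiltonian is $\vr$-commuting and $k$-local.

\begin{lemma}\label{l:controls}
Let $d\le4$, and consider a commuting Hermitian family with the same supports as this Hamiltonian. For small $\delta$, call a block $a$ \emph{good} if its term, and the terms $D_x$ of its variables, have moved by at most $\delta$. Then the good blocks have a $C\delta$-rounding.
\end{lemma}

\begin{proof}
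The relevant operators $\hat D_x$ have simple spectrum, with eigenvectors within $C\delta$ of the original ones. All the new terms are block diagonal in these eigenbases. Let $\hat a$ be the diagonal entry indexed by $\sigma_a$ of the new term of $a$. For compatible $a,b$, restricting to the eigenvectors given by $\sigma_a\cup\sigma_b$ yields $[\hat a,\hat b]=0$.
\end{proof}

Next we encode linear equations between angles, using the correlations of Greenberger--Horne--Zeilinger states \cite{GHSZ}. Suppose we are given real numbers $\theta_j$, and a family of linear forms $\ell$, each involving two or three of them with coefficients $\pm1$. Assume that every $\ell(\theta)$ is within $\vr/2$ of $2\pi\ZZ$. Assume also that the forms are colored by $\ZZ_3$, so that distinct forms of one color have no common variable.

Take a qubit for each $j$, and put
$$
X_j(\phi)=\begin{pmatrix}0&e^{-i\phi}\\ e^{i\phi}&0\end{pmatrix}.
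$$
For a form $\ell$, let $s$ be the bit string with $0$ at the coefficients $+1$ and $1$ at the coefficients $-1$. Let $\psi_\ell=(|s\rangle+|\bar s\rangle)/\sqrt2$, where $\bar s$ is the complementary string. With three Boolean variables $x_r$ ($r\in\ZZ_3$), define the following blocks, where $r$ is the color of $\ell$:
$$
\begin{array}{l|l}
\text{block}&\text{literals}\\ \hline
A_j=X_j(0)&x_0,\ x_1,\ x_2\\
B_j=X_j(\theta_j)&\bar x_0,\ \bar x_1,\ \bar x_2\\
P_\ell=\bigotimes_{j\in\ell}A_j&x_{r-1},\ x_r\\
Q_\ell=\bigotimes_{j\in\ell}B_j&\bar x_{r-1},\ \bar x_{r+1}\\
M_\ell=|\psi_\ell\rangle\langle\psi_\ell|&x_r,\ \bar x_{r+1}
\end{array}
$$

Each block of type $A$ or $P$ conflicts with each block of type $B$ or $Q$. The block $M_\ell$ conflicts with all $A_j,B_j$, and with all blocks of the other two colors. So the only commutators to check are those of $M_\ell$ with $P_\ell$ and $Q_\ell$. Since $P_\ell\psi_\ell=\psi_\ell$ and $\|Q_\ell\psi_\ell-\psi_\ell\|=|e^{i\ell(\theta)}-1|$, the system is $\vr$-commuting. The Hamiltonian is $5$-local, and it is $4$-local if all forms have two variables.

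Round the good blocks as in Lemma \ref{l:controls}. If $A_j,B_j$ are good, the product of the axes $\hat A_j,\hat B_j$ has eigenvalues $e^{\pm i\hat\theta_j}$, for a number $\hat\theta_j$ with $|\hat\theta_j-\theta_j|\le C\delta$. Fix these numbers.

\begin{lemma}\label{l:angles}
There is $C_0$ with the following property. Suppose $P_\ell,Q_\ell,M_\ell$ are good, and for each $j\in\ell$ the blocks $A_j,B_j$ are good and $|\sin\theta_j|>C_0(\delta+\vr)$. Then $\ell(\hat\theta)\in2\pi\ZZ$.
\end{lemma}

\begin{proof}
The operator $\hat P_\ell$ commutes with each $\hat A_j$, so it is diagonal in their product eigenbasis. Its sign is therefore $\bigotimes_{j\in\ell}\hat A_j$. The largest eigenvalue of $\hat M_\ell$ is simple. Its eigenvector is thus an eigenvector of $\hat P_\ell$, with eigenvalue close to $1$, and so it is fixed by $\bigotimes\hat A_j$. Likewise it is fixed by $\bigotimes\hat B_j$.

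Hence $1$ is an eigenvalue of $\bigotimes\hat A_j\hat B_j$. That is, $\sum_{j\in\ell}\pm\hat\theta_j\in2\pi\ZZ$ for some choice of signs. After a global change of sign, these differ from the coefficients of $\ell$ in at most one place. If they differed at $j$, then $2\theta_j$ would be within $C(\delta+\vr)$ of $2\pi\ZZ$, which is excluded.
\end{proof}

For part (2) we need equations which cannot be solved even after a small fraction of them is discarded. The next proof is the standard argument for relative property (T) of $SL_2(\ZZ)\ltimes\ZZ^2$, as in \cite{Sh}. On both $\ZZ_n^2$ and $\RR^2$, let
$$
g_1(p,q)=(p+q,q),\qquad g_2(p,q)=(p,p+q),\qquad J(p,q)=(q,p).
$$

\begin{lemma}\label{l:pingpong}
Suppose $\xi:\ZZ_n^2\to\RR$ satisfies
$$
\xi(g_1v)=\xi(v)+\xi(Jv),\qquad \xi(g_2v)=\xi(v),\qquad \xi(v+(1,0))\neq\xi(v)
$$
for all but $\gamma n^2$ points $v$. Then $\gamma\ge1/41$.
\end{lemma}

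\begin{proof}
Let $\Phi(v)=(\xi(v),\xi(Jv))$. As $Jg_1=g_2J$, we have $\Phi(g_iv)=g_i\Phi(v)$ whenever neither $v$ nor $Jv$ is exceptional. So the distribution $\mu$ of $\Phi$ satisfies $|\mu(g_iY)-\mu(Y)|\le2\gamma$ for all $Y\subset\RR^2$.

The set $Y_+=\{pq>0\}$ contains the disjoint sets $g_1Y_+$ and $g_2Y_+$, whence $\mu(Y_+)\le4\gamma$. Using the inverse maps, $\mu\{pq<0\}\le4\gamma$. Each punctured coordinate axis is sent into $Y_+$ by $g_1$ or $g_2$, so it has measure at most $6\gamma$. Therefore $\xi\ne0$ at no more than $20\gamma n^2$ points. The third condition now gives $1-\gamma\le40\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
Throughout, $n\ge4\pi/\vr$.

(1) Let $\theta_j=\frac\pi4(1+j/n)$ for $0\le j\le n$. Take the forms $\theta_{j+1}-\theta_j$, colored alternately. If there were a $c$-rounding with $c$ small, Lemma \ref{l:angles} would give $\hat\theta_n-\hat\theta_0\in2\pi\ZZ$. But this number is within $Cc$ of $\pi/4$.

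(2) For each $v=(p,q)\in\ZZ_n^2$ take seven copies of the angle $\theta_v=2\pi p/n$. Join them in a path by six differences, colored alternately $1$ and $2$. With color $0$ take, for each $v$, the forms
$$
\theta_{g_1v}-\theta_v-\theta_{Jv},\qquad\theta_{g_2v}-\theta_v,\qquad\theta_{v+(1,0)}-\theta_v .
$$
Each point occurs seven times in these forms, and we use a different copy for each occurrence. Modulo $2\pi$, the last form equals $2\pi/n$ and all the others vanish. In the Hamiltonian, repeat each of the three terms $D_x$ exactly $n^2$ times. Then $m\le Cn^2$.

Suppose fewer than $cm$ terms move by more than $c$. For small $c$, each $D_x$ has a copy which moves by at most $c$; we use this copy in Lemma \ref{l:controls}. Then Lemma \ref{l:angles} applies to all but $C(c+\vr)n^2$ of the forms. Let $\xi(v)=\hat\theta_v-\theta_v$, computed on the first copy, and put $\xi(v)=0$ if this is undefined. The differences $\hat\theta_j-\theta_j$ are small, so the homogeneous congruences between them are equalities. Hence $\xi$ satisfies the hypothesis of Lemma \ref{l:pingpong} with $\gamma\le C(c+\vr)$. This is impossible for small $c$ and $\vr$.

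(3) Tensor each term $h_i$ from (2) with the Pauli matrix $Z$ on a new qubit of its own. Given a commuting family $(\hat h_i)$, let $f_i$ be the coefficient of this $Z$ in $\hat h_i$. By \eqref{e:slice} the $f_i$ commute, so (2) gives $\sum_i\|h_i-f_i\|\ge c^2m$.

Fix a unit vector $\psi$ of the old system. Evaluate $H-\sum_i\hat h_i$ on $\psi$ tensored with a basis vector of the new qubits, and subtract the value at the complementary basis vector. A suitable choice of the bits gives
$$
\Big\|H-\sum_i\hat h_i\Big\|\ge\sum_i|\langle\psi|h_i-f_i|\psi\rangle| .
$$
Now average over products $\psi$ of independent uniformly distributed unit vectors. The map $f\mapsto\mathbb E|\langle\psi|f|\psi\rangle|$ is a norm on the Hermitian operators on five qubits, so it dominates a fixed multiple of $\|f\|$. This proves (3), with a smaller $c$.
\end{proof}

\begin{remark}
The three control qubits have large degree, but this is not the source of the obstruction. Give each qubit $j$ its own three Boolean variables, and let each block carry the literals in the table for each of its sites. No repetition of terms is then needed. The same proof gives (2) and (3) with bounded degree, for localities $9$ and $10$.
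\end{remark}

\subsection{Sites of dimension four}

\begin{proposition}\label{p:four}
There is $c>0$ such that, for every $\vr>0$, some $\vr$-commuting $3$-local Hamiltonian with $d=4$ has no $c$-rounding.
\end{proposition}

\begin{proof}
For $|q|=1$ consider Hadamard's unitary matrices
$$
U(q)=\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&q&-q\\1&-1&-q&q\end{pmatrix}.
$$
The cross-ratio $\chi(U)=U_{11}U_{33}/(U_{13}U_{31})$ satisfies $\chi(U(q))=q$. Take sites $0,\dots,2n$, and put $q_j=\exp((-1)^j i\pi j/2n)$. At site $j$, let $(e^j_r)$ be the standard basis and $(f^j_r)$ the columns of $U(q_j)$.

Let $A_j$ and $B_j$ be Hermitian contractions with a fixed simple spectrum, diagonal in the first and the second basis respectively. Let $P_j$ and $Q_j$ project onto the spans of $(e^j_r\otimes e^{j+1}_r)_r$ and $(f^j_r\otimes f^{j+1}_r)_r$. The matrix of inner products between these two orthonormal systems is the entrywise product $U(q_j)\circ U(q_{j+1})$. Two projections commute exactly when such a matrix has only $0$ and $1$ as singular values. This is so for $U(q)\circ U(\bar q)$, all of whose entries equal $1/4$. Hence $\|[P_j,Q_j]\|\le C/n$.

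Give $A_j$ the literals $x,\bar y$, and give $B_j$ the literals $\bar x,y$. For even $j$, give $P_j$ the literal $x$ and $Q_j$ the literal $y$. For odd $j$, give $P_j$ the literal $\bar y$ and $Q_j$ the literal $\bar x$. Compatible overlapping blocks are diagonal in a common basis, except for the pairs $P_j,Q_j$. For large $n$ we thus obtain an $\vr$-commuting $3$-local Hamiltonian.

Suppose it has a $c$-rounding with $c$ small, and apply Lemma \ref{l:controls}. The eigenbases $(\hat e^j_r)$ and $(\hat f^j_r)$ of $\hat A_j$ and $\hat B_j$ can be chosen with transition matrix $\hat U_j$ within $Cc$ of $U(q_j)$. The operator $\hat P_j$ commutes with $\hat A_j$ and $\hat A_{j+1}$. So its spectral subspace for $(1/2,\infty)$ is the span of $(\hat e^j_r\otimes\hat e^{j+1}_r)_r$. The analogous statement holds for $\hat Q_j$.

Since $\hat P_j$ and $\hat Q_j$ commute, $\hat U_j\circ\hat U_{j+1}$ has only $0$ and $1$ as singular values. Being close to a matrix of rank one and norm one, it has rank one. Therefore $\chi(\hat U_j)\chi(\hat U_{j+1})=1$ for all $j$, and so $\chi(\hat U_0)=\chi(\hat U_{2n})$. These two numbers are within $Cc$ of $1$ and $-1$, a contradiction.
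\end{proof}

\begin{remark}
In Theorem \ref{t:counter}(1) and Proposition \ref{p:four}, one can allow the $\hat h_i$ to be arbitrary $k$-local operators. Pad each term to exactly $k$ sites by tensoring it with rank one projections on new sites of its own. A $k$-local operator close enough to a padded term has the same support. Compressing the new sites to the ranges of these projections turns a rounding of the padded system into a rounding of the original one.
\end{remark}

\begin{remark}
The exponent in Theorem \ref{t:main} comes from the \L ojasiewicz inequality, and we have not computed it. It cannot exceed $1/2$ \cite{FNP}. We do not know whether the theorem holds for $d=3$, or whether Theorem \ref{t:counter}(3) holds for locality $4$ or $5$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AE} D. Aharonov and L. Eldar,
On the complexity of commuting local Hamiltonians, and tight conditions for topological order in such systems.
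\emph{Proc. 52nd IEEE Symposium on Foundations of Computer Science} (2011), 334--343.

\bibitem{Ar} I. Arad,
A note about a partial no-go theorem for quantum PCP.
\emph{Quantum Inf. Comput.} 11 (2011), 1019--1027.

\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy,
\emph{Real algebraic geometry}. Springer, Berlin, 1998.

\bibitem{Bo} B. Bollob\'as,
On generalized graphs.
\emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 447--452.

\bibitem{BV} S. Bravyi and M. Vyalyi,
Commutative version of the local Hamiltonian problem and common eigenspace problem.
\emph{Quantum Inf. Comput.} 5 (2005), 187--215.

\bibitem{Da} K. R. Davidson,
Almost commuting Hermitian matrices.
\emph{Math. Scand.} 56 (1985), 222--240.

\bibitem{ER} P. Erd\H{o}s and R. Rado,
Intersection theorems for systems of sets.
\emph{J. London Math. Soc.} 35 (1960), 85--90.

\bibitem{FNP} I. Faisal, A. Natarajan, and A. Poremba,
Rounding almost commuting Hamiltonians.
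arXiv:2605.26096 (2026).

\bibitem{GHSZ} D. M. Greenberger, M. A. Horne, A. Shimony, and A. Zeilinger,
Bell's theorem without inequalities.
\emph{Amer. J. Phys.} 58 (1990), 1131--1143.

\bibitem{Sh} Y. Shalom,
Bounded generation and Kazhdan's property (T).
\emph{Inst. Hautes \'Etudes Sci. Publ. Math.} 90 (1999), 145--168.

\bibitem{Vo} D. Voiculescu,
Asymptotically commuting finite rank unitary operators without commuting approximants.
\emph{Acta Sci. Math. (Szeged)} 45 (1983), 429--431.

\end{thebibliography}

\end{document}
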